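# A note on finite fundamental groups of plane curve complements

Claude

*Autonomous unpublished manuscript*

## §0. Introduction

In [17], Zariski showed that the complement of the three-cuspidal quartic has a non-abelian fundamental group of order 12. It is natural to ask which finite groups arise from plane curves. Coverings of the plane readily enlarge the centre of such a group, so we put the question as follows.

**Definition.** A reduced complex curve $C\subset\mathbb P^2$ is said to *realize* a finite group $G$ if there is a surjection $\pi_1(\mathbb P^2\setminus C)\to G$ whose kernel is central.

Without the condition on the kernel, concurrent lines would realize every finite group. With it, examples are scarce.

Oka [12] and Shimada [14] found infinite series of curves with finite non-abelian groups; those of [14] realize dihedral groups. Degtyarev found further finite groups among quintics and sextics, including a central extension of $A_5$ (see the survey [1]). Uludağ [16] and Garber [4] produce central extensions of groups that are already known to occur. The non-abelian members of Shimada's Zariski pairs [15] give central extensions of the infinite groups $\mathbb Z/(p)*\mathbb Z/(q)$.

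In this paper, we give a method of realizing finite groups, and obtain two series of examples.

**Theorem I.** *For every $m\ge5$, there is an irreducible plane curve $C$ such that $\pi_1(\mathbb P^2\setminus C)$ is a finite central extension of the alternating group $A_m$.*

**Theorem II.** *Suppose that $G$ is obtained from the trivial group by finitely many operations of the following kinds:*

*(a) $G\mapsto A\rtimes G$, where $A$ is any finite $G$-module;*

*(b) $G\mapsto A_m^{\Omega}\rtimes G$, where $m\ge 5$ and $G$ permutes the factors through a transitive action on a finite set $\Omega$;*

*(c) passage to a quotient.*

*Then $G$ is realized by a plane curve.*

The operations (a) and (c) alone produce all semiabelian groups. These include the finite nilpotent groups of class two and the finite solvable groups with abelian Sylow subgroups [9; Chapter IV].

We construct a Galois covering of a rational variety whose smooth projective models are simply connected. We then make the kernel of its monodromy central by affine modifications (cf. [6]).

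For $A_m$, the obvious candidate for the covering is $\mathbb C^m\to\mathbb C^m/A_m$. However, the rationality of this quotient is Noether's problem, which, as far as I know, is open for $m\ge6$. We avoid it by means of Mestre's pencils [10]. They yield a variety with two $A_m$-coverings interchanged by an involution. Twisting the first by a covering of the line gives a rational variety. The second gives the required covering of it.

These results do not settle the question for all finite groups, or even for all $p$-groups. The curves of Theorem II are reducible in general, so the centres of their groups may be infinite. The method gives no useful control of degrees or singularities.

## §1. A method of realizing finite groups

**1.1. Boundary loops.** Let $U$ be a smooth connected quasi-projective variety. An *arc* in $U$ is a holomorphic map $\gamma$ from a small punctured disc to $U$ that extends to a holomorphic map from the disc to a projective compactification of $U$. This condition does not depend on the compactification.

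An element of $\pi_1(U)$ is a *boundary loop* if it is freely homotopic to the image of a small positive circle under an arc. Meridians of divisors are boundary loops. So are the identity, and all conjugates and positive powers of boundary loops.

**Lemma 1.**

*(1) Morphisms carry boundary loops to boundary loops. A pair of boundary loops of $U_1$ and $U_2$ is a boundary loop of $U_1\times U_2$.*

*(2) Let $Y\to U$ be a connected finite étale covering. An element of $\pi_1(Y)$ is a boundary loop if its image in $\pi_1(U)$ is one.*

*(3) Let $U'\subset U$ be a Zariski open dense subset. Then $\pi_1(U')\to\pi_1(U)$ is surjective, and its kernel is generated by boundary loops. Every boundary loop of $U$ is the image of a boundary loop of $U'$.*

*Proof.* The assertion (1) is clear.

In (2), the arc lifts to $Y$. The lift extends to the normalization in $Y$ of a compactification of $U$, because this normalization is finite over the compactification.

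In (3), the surjectivity is standard, and the kernel is generated by the meridians of the divisorial components of $U\setminus U'$. Let $\gamma$ be an arc in $U$. In local coordinates at $\gamma(0)$ on a smooth compactification, put $\gamma_c(s)=\gamma(s)+s^Nc$. Choose a local function that vanishes on the boundary of $U$ but not identically on $\gamma$. For large $N$, its leading term along $\gamma_c$ is independent of $c$. Hence $\gamma_c$ and $\gamma$ give homotopic loops in $U$. For a general $c$, the map $\gamma_c$ is an arc in $U'$. ∎

By (3), a normal subgroup of $\pi_1(U)$ is generated by boundary loops if and only if its inverse image in $\pi_1(U')$ is. In particular, $\pi_1(U)$ is generated by boundary loops whenever $U$ is rational.

**1.2. Making a loop central.**

**Proposition 2.** *Let $U=\{F\ne0\}\subset\mathbb C^n$, and let $\gamma$ be a boundary loop of $U$. There are a hypersurface complement $U'=\{F'\neq0\}\subset\mathbb C^{n+1}$ and a morphism $j:U\to U'$ inducing an isomorphism*
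$$\pi_1(U)\big/\langle\!\langle\,[\gamma,g]\ ;\ g\in\pi_1(U)\,\rangle\!\rangle\ \cong\ \pi_1(U').$$
*If $F$ is irreducible, so is $F'$.*

*Proof.* We also write $\gamma(s)$ for an arc representing the loop. Its coordinates are meromorphic at $s=0$. Write $F(\gamma(s))=cs^k+\cdots$ with $c\neq0$. For large $N$,
$$F(\gamma(s)+s^Nx)=s^k\,(c+s\,E(s,x)),\tag{1.1}$$
where $E$ is holomorphic in $s$ and polynomial in $x$. Thus discarding the terms of $\gamma$ of order $\ge N$ does not change the class of the loop. We may therefore assume that the coordinates of $\gamma$ are Laurent polynomials.

Then $F'=c+sE$ is a polynomial, and $U'$ contains the hyperplane $\{s=0\}$. The map
$$(s,x)\longmapsto (s,\ \gamma(s)+s^Nx)$$
is an isomorphism from $U'\setminus\{s=0\}$ onto $\mathbb C^*\times U$. It takes a meridian of $\{s=0\}$ to $(1,\gamma)\in\mathbb Z\times\pi_1(U)$. Consequently
$$\pi_1(U')\cong(\mathbb Z\times\pi_1(U))/\langle\!\langle(1,\gamma)\rangle\!\rangle .$$
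Eliminating the generator of $\mathbb Z$ gives the asserted isomorphism, with $j(u)=(1,\,u-\gamma(1))$. Finally, $\{F'=0\}\cong\mathbb C^*\times\{F=0\}$. ∎

**Proposition 3.** *Let $U=\{F\ne0\}\subset\mathbb C^n$ with $F$ non-constant. Let $\rho:\pi_1(U)\to G$ be a surjection onto a finite group whose kernel is generated by boundary loops. Then $G$ is realized by a plane curve $C$. If $F$ is irreducible, then $C$ can be taken irreducible, and $\pi_1(\mathbb P^2\setminus C)$ is finite.*

*Proof.* The kernel has finite index in a finitely generated group, so finitely many boundary loops generate it. We apply Proposition 2 to these loops one after another. At each step $\rho$ descends, and $j$ carries the remaining generators to boundary loops. Hence we may assume that $\ker\rho$ is central.

Next we fill in the hyperplane at infinity. Put $e=2|G|$, and let $Z\subset\mathbb P^{2n}$ be the closure of the affine hypersurface
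$$F(x_1^e+y_1,\dots,x_n^e+y_n)=0 .$$
The affine part of the complement of $Z$ is isomorphic to $\mathbb C^n\times U$, and $Z$ is irreducible if $F$ is.

A meridian of the hyperplane at infinity is given by $(x,y)=(a/s,b/s)$ with general $a,b\in\mathbb C^n$. Its image in $U$ is $(a_i^es^{-e}+b_is^{-1})_i$. The top degree part of $F$ does not vanish at $(a_i^e)_i$, so this loop is homotopic to $(a_i^es^{-e})_i$. It is therefore an $e$-th power, and lies in $\ker\rho$.

It follows that $\pi_1(\mathbb P^{2n}\setminus Z)$ is a central extension of $G$. By Zariski's hyperplane section theorem [18], [5], the complement of a general plane section $C$ of $Z$ has the same fundamental group.

If $Z$ is irreducible, then so is $C$, and the abelianization of this group is cyclic of order $\deg C$. The centre has finite index, so the commutator subgroup is finite by Schur's theorem. Hence the group is finite. ∎

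**1.3. Twisting by a covering of the line.** We fix $m\geq5$, put $H=A_m$, and denote by $\Lambda\subset H$ the set of 3-cycles. It is a single conjugacy class.

Let $X$ be a smooth connected quasi-projective variety with two surjections
$$\tau,\ \sigma\ :\ \pi_1(X)\longrightarrow H,$$
and let $\widetilde X\to X$ be the Galois covering defined by $\tau$.

**Proposition 4.** *Suppose the following.*

*(1) An $H$-invariant Zariski open dense subset of $\widetilde X$ is equivariantly isomorphic to the complement of a hypersurface in a linear representation $W$ of $H$. The components of this hypersurface whose meridians are not killed by $\sigma$ form a single $H$-orbit.*

*(2) The group $\ker\sigma$ is generated by boundary loops $\gamma$ with $\tau(\gamma)\in\Lambda\cup\{1\}$, and $\tau(\gamma)\in\Lambda$ for at least one of them.*

*Then there are an irreducible hypersurface in an affine space, with complement $U$, and a surjection $\pi_1(U)\to H$ whose kernel is generated by boundary loops.*

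*Proof.* By Lemma 1(3), the assumption (2) is preserved when we shrink $X$. So we may assume that $\widetilde X$ is itself the hypersurface complement in (1). By conjugating, we see that every $g\in\Lambda$ is equal to $\tau(\gamma_g)$ for some boundary loop $\gamma_g\in\ker\sigma$.

*Step 1: the covering of the line.* Let $\widehat H$ be the group with generators $[g]$ $(g\in\Lambda)$ and relations
$$[g][h][g]^{-1}=[ghg^{-1}],\qquad [g]^2=[g^2],\qquad [g]^3=1 .$$
Groups of this kind are familiar from the lifting invariants of branched coverings [3], [2].

By the first relation, the kernel of $\widehat H\to H$ is central. In the abelianization of $\widehat H$ all generators coincide, and the second relation makes them trivial. So $\widehat H$ is perfect, and the kernel is a quotient of the Schur multiplier of $A_m$. This multiplier is cyclic, of order 6 for $m=6,7$ and of order 2 otherwise.

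We can therefore choose $g_1,\dots,g_r\in\Lambda$ such that
$$[g_1]\cdots[g_r]\ \text{ generates }\ \ker(\widehat H\to H).\tag{1.2}$$
After appending pairs $g,g^2$, we may assume that every 3-cycle occurs among the $g_i$.

Put $B=\mathbb C\setminus\{b_1,\dots,b_r\}$ and $\Phi=\pi_1(B)$. Let $\varphi_1,\dots,\varphi_r$ be standard generators, so that $(\varphi_1\cdots\varphi_r)^{-1}$ is a meridian of $\infty$. Define $\lambda:\Phi\to H$ by $\varphi_i\mapsto g_i$, and let $D\to B$ be the corresponding Galois covering. The variety
$$R=(D\times\widetilde X)/H$$
is a connected finite étale covering of $B\times X$, with
$$\pi_1(R)=\{\,(\varphi,\gamma)\in\Phi\times\pi_1(X)\ ;\ \lambda(\varphi)=\tau(\gamma)\,\}.$$
We define a surjection $\rho:\pi_1(R)\to H$ by $\rho(\varphi,\gamma)=\sigma(\gamma)$.

*Step 2: the kernel of $\rho$.* Let $K_0$ be the subgroup of $K=\ker\rho$ generated by the boundary loops contained in $K$. It is normal in $\pi_1(R)$. We shall show that $K_0=K$.

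By Lemma 1, an element $(\varphi,\gamma)\in\pi_1(R)$ is a boundary loop whenever $\varphi$ and $\gamma$ are. Each generator $\gamma$ in (2) can be paired with $1$ or with some $\varphi_i$. Hence $K_0$ projects onto $\ker\sigma$. It remains to prove that the normal subgroup
$$\Phi_0=\{\,\varphi\in\ker\lambda\ ;\ (\varphi,1)\in K_0\,\}$$
of $\Phi$ is equal to $\ker\lambda$.

Let $\varphi$ and $\varphi'$ be boundary loops of $B$ with $\lambda(\varphi)=\lambda(\varphi')=g\in\Lambda$. Then
$$(\varphi\varphi'^{-1},1)=(\varphi,\gamma_g)(\varphi',\gamma_g)^{-1}\in K_0 .$$
Thus the class of $\varphi$ in $\Phi/\Phi_0$ depends only on $g$. These classes satisfy the defining relations of $\widehat H$, because conjugates and squares of boundary loops are boundary loops, and $(\varphi^3,1)\in K_0$. We obtain surjections
$$\widehat H\longrightarrow\Phi/\Phi_0\longrightarrow H .$$
The meridian of $\infty$ belongs to $\Phi_0$, so the first map kills the element (1.2). Hence the second map is an isomorphism, and $K_0=K$.

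*Step 3: an affine model.* The variety $R$ is open in the vector bundle $(D\times W)/H$ over $B$. We trivialize this bundle as $B\times\mathbb C^N$, with coordinates $(s,w)$.

Let $\Sigma\subset W$ be the union of the components in the orbit mentioned in (1). Since $D$ is connected, $\Sigma'=(D\times\Sigma)/H$ is irreducible. The meridians of all other components of $(B\times\mathbb C^N)\setminus R$ lie in $K$.

We now insert fibres over the points $b_i$. The boundary loop $(\varphi_i,\gamma_{g_i})\in K$ is represented by an arc $s\mapsto(s,w_i(s))$, where $w_i$ is meromorphic at $b_i$. Let $M$ be large. By the Chinese remainder theorem, there is a regular map $w_0:B\to\mathbb C^N$ with
$$w_0\equiv w_i \mod (s-b_i)^M\qquad\text{for every } i.$$
We introduce new coordinates $(s,u)$ on $B\times\mathbb C^N$ by
$$w=w_0(s)+\prod_i(s-b_i)^M\cdot u,$$
and regard $R$ as an open subset of the $(s,u)$-space $\mathbb C^{1+N}$.

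Apply the computation (1.1) to an equation of the complement of $R$. It shows that the hyperplane $\{s=b_i\}$ meets no other component of $\mathbb C^{1+N}\setminus R$. It also shows that the meridian of this hyperplane is conjugate to $(\varphi_i,\gamma_{g_i})$, and hence lies in $K$.

Let $U$ be the complement of the closure of $\Sigma'$ in $\mathbb C^{1+N}$. We have shown that $\rho$ factors through $\pi_1(U)$. The kernel of $\pi_1(U)\to H$ is the image of $K$, and so it is generated by boundary loops. ∎

**1.4. Summary.** By Propositions 3 and 4, Theorem I follows once we find $(X,\tau,\sigma)$ satisfying the assumptions (1) and (2).

## §2. Alternating groups

Let $n$ be the odd one of the numbers $m$ and $m+1$. We first recall Mestre's construction [10] (see also [13; §9.3]), with proofs of the facts that we use.

Let $P(z)=\prod_{i=1}^n(z-x_i)$ have distinct roots. Let $M(x)$ be the skew-symmetric matrix with off-diagonal entries $1/(x_i-x_j)$. For an even number of variables, the Pfaffian of such a matrix is not identically zero: if the variables approach each other in pairs, one term dominates.

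Let $\mathcal P$ be the space of separable monic polynomials of degree $n$ for which all principal Pfaffians of $M(x)$ of size $n-1$ are non-zero. For $P\in\mathcal P$, the kernel of $M(x)$ is spanned by one vector $(\ell_i)$, and all $\ell_i\ne0$. We put
$$L_P=\mathbb C\cdot P(z)\sum_i\frac{\ell_i^2}{z-x_i}.$$
These lines form an algebraic line bundle $L$ on $\mathcal P$.

We call a rational function of degree $n$ *simple* if it has $n-1$ critical values, and the local monodromy at each of them is a 3-cycle. The monodromy group of a simple function is $A_n$, since it is transitive and generated by 3-cycles.

Liu and Osserman [8] proved that the Hurwitz space of genus zero coverings of $\mathbb P^1$ with ordered branch points, each having a single cycle of prescribed length as its local monodromy, is irreducible (see also [2]). Hence the pairs $(f,c)$, where $f$ is simple and $c$ is a critical value of $f$, form a smooth irreducible variety $\mathcal H$ of dimension $n+2$.

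**Lemma 5.**

*(1) For $P\in\mathcal P$, the non-zero elements of $L_P$ are exactly the polynomials $Q$ of degree $<n$ that are prime to $P$ and for which $P'Q-PQ'$ is a square.*

*(2) For a general $P$ and $0\neq Q\in L_P$, the function $Q/P$ is simple, and $0$ is not one of its critical values.*

*Proof.* (1) Write $Q/P=\sum q_i/(z-x_i)$ with all $q_i\neq0$. Then
$$(P'Q-PQ')/P^2=\sum q_i/(z-x_i)^2.$$
This is a square if and only if it equals $(\sum\ell_i/(z-x_i))^2$ for some $\ell_i$. Comparing polar parts, we find that this means $q_i=\ell_i^2$ and $M(x)\ell=0$.

(2) The derivative of $Q/P$ is a square, so all ramification indices are odd. By the Riemann–Hurwitz formula there are at most $n-1$ critical values, with equality only if the function is simple.

The rational functions of degree $n$ with $r$ critical values form a family of dimension at most $r+3$. On the other hand, the functions $Q/P+c$ $(c\in\mathbb C)$ form an irreducible family of dimension $n+2$. Its general member is therefore simple, and it is dense among all simple functions. For a general simple $f$, the value $f(\infty)$ is not critical. ∎

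We put
$$\mathcal M=\{\,(P,Q)\ ;\ P\in\mathcal P,\ Q\in L_P,\ P+Q\in\mathcal P\,\}.$$
This is an open subset of $L$ containing the zero section. By Lemma 5(1),
$$\iota(P,Q)=(P+Q,\,-Q)$$
is an involution of $\mathcal M$. It fixes the zero section pointwise.

Take a base point on the zero section, and number the roots there. Let $\tau$ and $\sigma:\pi_1(\mathcal M)\to S_n$ be the monodromies of the roots of $P$ and of $P+Q$, respectively. They agree on the zero section, where they are surjective, and $\iota_*$ interchanges them.

Regard $A_m$ as the subgroup of $S_n$ acting on the first $m$ letters. Let $X\to\mathcal M$ be the covering with
$$\pi_1(X)=\tau^{-1}(A_m)\cap\sigma^{-1}(A_m).$$
Then $\tau,\sigma:\pi_1(X)\to H=A_m$ are surjective. Moreover, $\iota$ lifts to an involution of $X$ that interchanges them.

The next lemma will give the irreducibility of the branch divisor. Let $S$ be the variety of pairs $(P,Q)$ such that $P$ is monic and separable of degree $n$, $\deg Q<n$, and $Q/P$ is simple with $-1$ as a critical value. For such a pair, $P+Q$ has one triple root and $n-3$ simple roots.

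**Lemma 6.** *The variety $S$ is smooth and irreducible. The monodromy group of the roots of $P$ and the simple roots of $P+Q$ over $S$ contains*
$$\Gamma=\{\,(g,h)\in S_n\times S_{n-3}\ ;\ \operatorname{sgn}g=\operatorname{sgn}h\,\}.$$

*Proof.* Consider the map $(f,c)\mapsto(f(\infty),c)$ on the open part of $\mathcal H$ where $f(\infty)\neq c$. It is equivariant for the action of $PGL_2$ on the target of $f$. This group acts transitively on pairs of distinct points, with connected stabilizers. Hence the fibres are smooth and irreducible. The variety $S$ is a non-empty open subset of the fibre over $(0,-1)$.

By moving $P$ in its pencil while keeping $P+Q$ fixed, we obtain the subgroup $A_n\times1$ of the monodromy group.

Next, for general $a,y_1,\dots,y_{n-3},\alpha,\beta$, we put
$$P_0=(z-a)^3\prod_j(z-y_j),\qquad \psi=\frac{\alpha}{(z-a)^2}+\frac{\beta}{z-a}+\sum_j\frac{\ell_j}{z-y_j},$$
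where the $\ell_j$ are defined by
$$\sum_{k\ne j}\frac{\ell_k}{y_j-y_k}=-\frac{\alpha}{(y_j-a)^2}-\frac{\beta}{y_j-a}.$$
Since $n-3$ is even, $M(y)$ is invertible and this system has a unique solution. Each $\ell_j$ is non-zero, as one sees by regarding it as a rational function of $a$.

The residues of $\psi^2dz$ vanish at the points $y_j$ and at $\infty$, and hence also at $a$. Therefore $\psi^2=-(Q_1/P_0)'$ for a polynomial $Q_1$ of degree $<n$ prime to $P_0$.

The functions $Q_1/P_0+c$ have odd ramification indices, have $\infty$ as a critical value, and form a family of dimension $n+1$. Functions with $r$ critical values, one of which is $\infty$, form a family of dimension at most $r+2$. So $Q_1/P_0$ is simple for general values of the parameters.

Given $h\in S_{n-3}$, choose a path of general parameters that permutes the $y_j$ by $h$ and returns $a,\alpha,\beta$ to their initial values. For a small $\varepsilon\neq0$, the pairs
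$$(P,Q)=(P_0+\varepsilon Q_1,\,-\varepsilon Q_1)$$
form a loop in $S$. The polynomial $P$ has one root near each $y_j$. Its other three roots are asymptotic to $a+(\varepsilon\kappa)^{1/3}$, where $\kappa\ne0$ varies continuously along the loop. These three roots are permuted by a power of a 3-cycle. Thus the permutation of the roots of $P$ has the same sign as $h$. Together with $A_n\times1$, these loops generate $\Gamma$. ∎

**Proposition 7.** *The triple $(X,\tau,\sigma)$ satisfies the assumptions (1) and (2) of Proposition 4.*

*Proof.* Let $Q_0$ be a non-zero rational section of $L$ over $\mathcal P$. We first identify an invariant open part of $\widetilde X$ with an open subset of the $(x,t)$-space $\mathbb C^n\times\mathbb C$. Here $H$ permutes the coordinates of $x$ and fixes $t$.

The covering of $\mathcal M$ defined by $\ker\tau$ has birational coordinates $(x,t)$, where $x$ is the ordered set of roots of $P$ and $Q=tQ_0$. Over a suitable open set of $x$, it is a locally trivial fibration by punctured lines, with the section $t=0$. On this section $\sigma$ is trivial. By Lemma 5(2), $\sigma$ takes the meridian of a puncture to a 3-cycle if $P+Q$ has a triple root there, and to $1$ otherwise. In particular, $\sigma(\ker\tau)\subset A_n$. Hence, when $m=n$, this covering is $\widetilde X$.

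When $m=n-1$, it follows that $\widetilde X$ is obtained by choosing in addition a root $y$ of $P+Q$. We have
$$Q=-\frac{P(y)}{Q_0(y)}\,Q_0 .$$
So in this case we take $x$ and $t:=y-x_n$ as birational coordinates. Again, $\widetilde X$ contains an open part of the section $t=0$, and $\sigma$ is trivial on it.

Consider, still for $m=n-1$, a puncture in a general fibre. Its meridian is taken to a 3-cycle if $P+Q$ has a triple root there and $y$ is a simple root. All other meridians are taken to $1$. Indeed, if $y$ is the triple root, the monodromy is the cube of a 3-cycle. If $Q_0(y)=0$, it is trivial by the last statement of Lemma 5(2). At the remaining punctures, $P+Q$ is separable.

In both cases, choose an $H$-invariant polynomial $F(x,t)$ such that $\{F\ne0\}$ is identified with an open subset of $\widetilde X$, and such that $h(x)=F(x,0)$ is not identically zero. After substituting $t=h(x)^2t'$, we have
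$$F=h\cdot F_1(x,t'),\qquad F_1\equiv1 \mod h\,t' .$$
Let $W$ be the $(x,t')$-space, and consider the hypersurface $\{hF_1=0\}\subset W$.

The meridians of the components of $\{h=0\}$ can be taken inside $\{t'=0\}$, so $\sigma$ kills them. Every component of $\{F_1=0\}$ dominates the $x$-space, because $F_1(x,0)=1$. Its meridian is therefore one of the fibre meridians described above.

Let $\Sigma$ be the union of the components whose meridians are not killed by $\sigma$. It is non-empty. The quotient $\Sigma/H$ is birational to the étale covering of $S$ with fibre
$$S_n/A_n\quad(m=n),\qquad\qquad (S_n/A_{n-1})\times\{1,\dots,n-3\}\quad(m=n-1).$$
The group $\Gamma$ of Lemma 6 is transitive on the first set. In the second case $n\ge7$, so the stabilizer in $\Gamma$ of an element of $\{1,\dots,n-3\}$ projects onto $S_n$. Hence $\Gamma$ is transitive on the second set too. Thus $\Sigma/H$ is irreducible, which proves (1).

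The group $\pi_1(\widetilde X)$ is generated by the meridians of $\{hF_1=0\}$. These are boundary loops, and $\sigma$ takes them into $\Lambda\cup\{1\}$, not all of them to $1$. Applying $\iota$, we obtain (2). ∎

This completes the proof of Theorem I.

## §3. Extensions and quotients

We call a finite group $G$ *good* if there are a smooth rational quasi-projective variety $U$ and a surjection $\rho:\pi_1(U)\to G$ such that $\rho^{-1}(N)$ is generated by boundary loops for every normal subgroup $N$ of $G$.

By Lemma 1(3), we may shrink $U$ to the complement of a hypersurface in an affine space. Taking $N=1$ and applying Proposition 3, we see that every good group is realized by a plane curve. The trivial group is good. So Theorem II is a consequence of the following.

**Proposition 8.** *The operations (a), (b) and (c) take good groups to good groups.*

*Proof.* For (c), this is immediate from the definition. For (a) and (b), we use the standard construction of wreath products in Galois theory (cf. [7], [11]).

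Let $(U,\rho)$ be as above, and let $Y\to U$ be the $G$-covering defined by $\rho$. For a finite $G$-set $\Omega$ and a Zariski open dense subset $T$ of an affine space, put
$$U'=(Y\times T^\Omega)/G .$$
This is an open subset of a vector bundle over $U$, and hence is rational. It is a fibre bundle over $U$ with a section given by a base point of $T$. Therefore
$$\pi_1(U')=\pi_1(T)^\Omega\rtimes\pi_1(U),$$
where $\pi_1(U)$ permutes the factors through $\rho$.

(a) Take $T=\mathbb C^*$. Let $\Omega$ be a union of copies of $G$ such that there is a surjection of $G$-modules $\mathbb Z^\Omega\to A$. We obtain a surjection $\rho':\pi_1(U')\to A\rtimes G$.

We claim that every element of $\pi_1(U')$ lying over a boundary loop of $U$ is a boundary loop. Let $\gamma$ be an arc in $U$. The pull-back of the covering $(Y\times\Omega)/G\to U$ along $\gamma$ is a disjoint union of punctured discs. A loop of $U'$ lying over the loop of $\gamma$ is given by a continuous $\mathbb C^*$-valued function on a circle in each of these discs. Up to homotopy, each of these functions is a power of the coordinate of its disc. These powers define an arc in $U'$, which proves the claim.

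Let $N$ be a normal subgroup of $A\rtimes G$, with image $\overline N$ in $G$. Then $\rho'^{-1}(N)$ projects onto $\rho^{-1}(\overline N)$. Hence it is generated by elements lying over $1$ and by lifts of boundary loops generating $\rho^{-1}(\overline N)$. By the claim, all of these are boundary loops.

(b) Take for $T$ the hypersurface complement given by Propositions 4 and 7. Let $K$ be the kernel of $\pi_1(T)\to A_m$. Both $K$ and $\pi_1(T)$ are generated by boundary loops. We obtain a surjection $\rho':\pi_1(U')\to A_m^\Omega\rtimes G$.

Since $\Omega$ is transitive and $A_m$ is non-abelian and simple, $A_m^\Omega$ is a minimal normal subgroup of $A_m^\Omega\rtimes G$. A normal subgroup $N$ therefore either contains it or centralizes it. In the second case $N$ is contained in $G$. Thus $N$ is either $A_m^\Omega\rtimes\overline N$ or $\overline N$, for a normal subgroup $\overline N$ of $G$. Accordingly, $\rho'^{-1}(N)$ is
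$$\pi_1(T)^\Omega\rtimes\rho^{-1}(\overline N)\qquad\text{or}\qquad K^\Omega\rtimes\rho^{-1}(\overline N).$$
Each of these groups is generated by boundary loops of the fibre and of the section. ∎
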